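\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\afp}{\alpha_{\mathrm{FP}}}

\begin{document}

\title{A Short Proof of the Exact Fixed-Price Welfare Ratio\\ in Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller and a buyer with independent values are offered one price, and they trade if both accept it. In the worst case, the best price achieves a $0.7380243357\ldots$ fraction of the first-best welfare, and no instance attains this worst case. Jiang, Gao, and Cai and, independently, Lin, Shi, Dong, Li, Yu, and Zhang proved this by eliminating the seller and solving a nonconvex control problem for the buyer.

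We give a short elementary proof that involves no control problem. Draw a number $T$ from a fixed three-piece density, and post the price at which the seller's put transform equals $T$ times the buyer's call transform. The guarantee for this price reduces to the nonnegativity of explicit quadratic polynomials on the unit square. The same polynomials give non-attainment and evaluate the known hard instances. The proof covers all nonnegative distributions with finite means.
\end{abstract}

\section{Introduction}\label{sec:intro}

In bilateral trade, one item is worth $S$ to the seller who holds it and $B$ to a potential buyer. Efficiency asks that the item end up with whoever values it more. When the values are private, this is in general incompatible with incentive compatibility, individual rationality, and budget balance~\cite{MS83}. If truthfulness must be a dominant strategy and the budget must balance exactly, the designer can essentially only post a price~\cite{HR87}. The welfare cost of this restriction was recently determined exactly~\cite{JGC26,LSD26}. The purpose of this paper is to prove that result by a much simpler argument.

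\subsection{The fixed-price welfare ratio}

Call a pair $(F_S,F_B)$ of distributions on $[0,\infty)$ \emph{admissible} if both have finite means, and let $S\sim F_S$ and $B\sim F_B$ be independent. At a price $p\ge0$, the item changes hands when $S\le p\le B$. Suppressing the pair from the notation, put
\[
\OPT:=\E[\max\{S,B\}],\qquad
\SW(p):=\E\bigl[S+(B-S)\one\{S\le p\le B\}\bigr],\qquad
\FP:=\sup_{p\ge0}\SW(p).
\]
The \emph{fixed-price welfare ratio} $\afp$ is the infimum of $\FP/\OPT$ over admissible pairs with $\OPT>0$.

\subsection{Prior bounds and the two known proofs}

Table~\ref{tab:prior} lists the main steps toward the value of $\afp$. Blumrosen and Dobzinski~\cite{BD21} obtained $1-1/e$ with a random price, and Kang, Pernice, and Vondr\'ak~\cite{KPV22} showed that the truth is larger. Computer-assisted arguments~\cite{LRW23,CW23,GdK26} then confined $\afp$ to $[0.7292,0.73805]$. Along the way, Liu, Ren, and Wang~\cite{LRW23} found, for each buyer, a random price that is optimal against all sellers and a seller that equalizes the relevant prices. This reduced the problem to maximizing a functional of the buyer's survival function.

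Both exact solutions carry out that maximization. Jiang, Gao, and Cai~\cite{JGC26} prove by compactness that a relaxed problem has a maximizer, and they derive its optimality conditions in logarithmic coordinates. They establish regularity, a single switch, and a free-endpoint condition, and then integrate the resulting system. Lin, Shi, Dong, Li, Yu, and Zhang~\cite{LSD26} avoid the existence argument. After a change of the time variable, their problem is concave once an endpoint is fixed. They construct a reference curve and an obstacle multiplier for every endpoint, compare each buyer with the corresponding curve, and finally maximize over the endpoint.

\begin{table}[t]
\centering
\small
\caption{Results on $\afp$. The last three rows give the same exact constant.}\label{tab:prior}
\begin{tabularx}{\textwidth}{@{}l l >{\raggedright\arraybackslash}X@{}}
\toprule
Work & Result & Method\\
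\midrule
Blumrosen--Dobzinski~\cite{BD21} & $\ge1-1/e$ & random quantile as price\\
Kang--Pernice--Vondr\'ak~\cite{KPV22} & $\ge1-1/e+10^{-4}$ & refined quantile analysis\\
Liu--Ren--Wang~\cite{LRW23} & $[0.71,0.7381]$ & discretized buyer functional\\
Cai--Wu~\cite{CW23} & $[0.72,0.7381]$ & discretized min--max program\\
Giambartolomei--de Keijzer~\cite{GdK26} & $[0.7292,0.73805]$ & numerical programs\\
Jiang--Gao--Cai~\cite{JGC26} & $0.738024\ldots$ & control problem; existence and optimality conditions\\
Lin et al.~\cite{LSD26} & $0.738024\ldots$ & control problem; a calibration for each endpoint\\
\midrule
This paper & $0.738024\ldots$ & one pricing rule; quadratic inequality\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Main result}

We use the parametrization of~\cite{JGC26}. For $1<r<3$, let
\begin{equation}\label{eq:Theta}
a_r:=\frac{r-1}{r},\qquad
d_r(x):=x^2-x+\frac1{r+1},\qquad
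\Theta(r):=\int_0^{a_r}\frac{\dd x}{d_r(x)}.
\end{equation}
Since $1/(r+1)>1/4$, the polynomial $d_r$ is positive everywhere.

\begin{theorem}[Exact fixed-price welfare ratio~\cite{JGC26,LSD26}]\label{thm:main}
The equation
\begin{equation}\label{eq:root}
e^{-\Theta(r)/2}=(r-1)\bigl(\Theta(r)-r+1\bigr)
\end{equation}
has exactly one solution $r_\star$ in $(1,3)$, and $\afp$ equals
\[
\alpha_\star:=\frac{r_\star+1}{\Theta(r_\star)+2}.
\]
In detail:
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item \emph{(Universal guarantee.)} Every admissible pair satisfies $\FP\ge\alpha_\star\OPT$.
\item \emph{(Tightness.)} For an explicit bounded seller $S_\star$ and explicit finite-mean buyers $B_\varepsilon$, the ratio $\FP/\OPT$ tends to $\alpha_\star$ as $\varepsilon\downarrow0$.
\item \emph{(Non-attainment.)} Every admissible pair has an optimal price, and $\FP>\alpha_\star\OPT$ whenever $\OPT>0$.
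\end{enumerate}
\end{theorem}

Evaluating these formulas gives $r_\star=1.5396363423\ldots$ and $\alpha_\star=0.7380243357\ldots$. We quote the digits from~\cite{JGC26} and never use them. The proof below relies on no result from the bilateral-trade literature.

The proof also supplies a simple pricing rule with the optimal guarantee (Theorem~\ref{thm:universal}). Draw $T>0$ from the density $\alpha_\star\rho$, with $\rho$ given in~\eqref{eq:rho}, and post the price $p$ that solves
\begin{equation}\label{eq:rule}
\E[(p-S)_+]=T\cdot\E[(B-p)_+].
\end{equation}
The law of $T$ does not depend on the instance. The density of $\log T$ is constant on an interval of length $\Theta(r_\star)$ and decays exponentially at unit rate on both sides. Its three pieces therefore have masses in the proportion $1:\Theta(r_\star):1$, which accounts for the denominator of $\alpha_\star$.

\subsection{Approach}\label{sec:approach}

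Write $F(p)=\Pp(S\le p)$ and $Q(p)=\Pp(B>p)$, and let $g(p)$ be the expected gain from trade at price $p$. With $\alpha_\star=(1+h)^{-1}$, part~(a) is the inequality
\begin{equation}\label{eq:goal}
\int_0^\infty\bigl(FQ-h(1-F)\bigr)\dd p\le(1+h)\sup_p g(p).
\end{equation}
Let $A(p)$ and $C(p)$ be the expectations on the left and right of~\eqref{eq:rule}. Instead of eliminating the seller, we index prices by the ratio $\tau=A/C$, which involves both agents. For any $C^1$ function $k$,
\[
g\,\tau'=(F+\tau Q)^2,\qquad
\bigl(C\,k(\tau)\bigr)'=k'(\tau)(F+\tau Q)-k(\tau)Q.
\]
The right-hand sides depend only on the three numbers $\tau$, $F$, and $Q$. If $k$ is bounded and $k(0)=0$, the second expression integrates to zero. So~\eqref{eq:goal} follows once we have such a $k$ and a weight $\rho\ge0$ of total mass $1+h$ with
\begin{equation}\label{eq:pointwise}
fq-h(1-f)\le\rho(t)(f+tq)^2-k'(t)(f+tq)+k(t)q
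\qquad(t\ge0,\ \ f,q\in[0,1]).
\end{equation}
For fixed $t$, this is a quadratic inequality in two variables. We write down $\rho$ and $k$ and check it by hand.

The saving comes from the choice of random price. The price measure of~\cite{LRW23} depends on the buyer alone, but so does its total mass, and bounding that mass over all buyers is the control problem. Our measure $\rho(\tau)\tau'\dd p$ has mass $\int\rho$ in every instance, so nothing is left to maximize.

\subsection{Further related work and organization}

What is new here is the rule~\eqref{eq:rule}, the reduction to~\eqref{eq:pointwise}, and the pair $(\rho,k)$. Several other ingredients are borrowed. The transform notation, the linear form~\eqref{eq:goal}, and the formula for $(A/C)'$ follow~\cite{JGC26}, where that formula is used to replace the seller by the one of~\cite{LRW23}. The hard instances are those of~\cite{JGC26}, and their remote buyer atom goes back to~\cite{LRW23}. The function $u$ from which we build $k$ is a rescaling of the optimal reference curve of~\cite{LSD26}, and for the equalizing seller $\tau$ is proportional to their ``reciprocal clock.'' Adding an exact derivative to make an integral inequality pointwise is the classical method of calibration, which~\cite{LSD26} applies to the buyer functional. For identically distributed values, $T=1$ in~\eqref{eq:rule} gives the mean, which is the optimal price in that case~\cite{KV19}.

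Both exact papers contain results beyond Theorem~\ref{thm:main} that we do not revisit. These include uniqueness of the optimal control and, in~\cite{LSD26}, the full tradeoff between gains from trade and the seller's mean.

Section~\ref{sec:prelim} collects the identities that we need, and Section~\ref{sec:certificate} proves~\eqref{eq:pointwise}. Section~\ref{sec:guarantee} integrates this inequality to obtain a strict guarantee. Section~\ref{sec:extremal} turns its equality case into hard instances and concludes the proof.

\section{Preliminaries and the put--call ratio}\label{sec:prelim}

This section expresses the welfare quantities through $F$ and $Q$ and introduces the ratio $\tau$. The first two lemmas are standard and appear in~\cite{JGC26}; we include their short proofs.

\subsection{Conventions and welfare identities}

Fix an admissible pair. With $F(p):=\Pp(S\le p)$ and $Q(p):=\Pp(B>p)$, the put and call transforms are
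\[
A(p):=\E[(p-S)_+]=\int_0^pF,\qquad
C(p):=\E[(B-p)_+]=\int_p^\infty Q.
\]
Further, let
\[
m:=\E[S],\qquad I:=\E[(B-S)_+],\qquad
g(p):=\E[(B-S)\one\{S\le p\le B\}].
\]
Then $\OPT=m+I$, $\SW(p)=m+g(p)$, and $0\le g\le I$.

\begin{lemma}[Welfare identities]\label{lem:identities}
We have
\[
m=\int_0^\infty(1-F),\qquad
I=\int_0^\infty FQ,\qquad
g(p)=C(p)F(p)+A(p)\Pp(B\ge p).
\]
\end{lemma}

\begin{proof}
Take expectations in $S=\int_0^\infty\one\{S>p\}\dd p$, in $(B-S)_+=\int_0^\infty\one\{S\le p<B\}\dd p$, and in
\[
(B-S)\one\{S\le p\le B\}=(B-p)_+\one\{S\le p\}+(p-S)_+\one\{B\ge p\},
\]
using Tonelli's theorem and independence.
\end{proof}

\begin{lemma}[Existence of an optimal price]\label{lem:attain}
The function $g$ has a maximum on $[0,\infty)$.
\end{lemma}

\begin{proof}
For each outcome, $(B-S)\one\{S\le p\le B\}$ is upper semicontinuous in $p$ and lies between $0$ and $B\one\{B\ge p\}$. Since $B$ is integrable, the reverse Fatou lemma shows that $g$ is upper semicontinuous and that $g(p)\to0$ as $p\to\infty$. A nonnegative function with these two properties attains its supremum.
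\end{proof}

\subsection{The put--call ratio}

\begin{lemma}[Put--call ratio]\label{lem:ratio}
Suppose $I>0$, and let $\bar p:=\sup\{p\ge0:Q(p)>0\}\in(0,\infty]$. On $[0,\bar p)$, the functions $Q$ and $C$ are positive, and $\tau:=A/C$ is locally Lipschitz and nondecreasing with $\tau(0)=0$. As $p\uparrow\bar p$, we have $C(p)\to0$ and $\tau(p)\to\infty$. Almost everywhere on $[0,\bar p)$,
\begin{equation}\label{eq:ratio}
\tau'=\frac{F+\tau Q}{C},\qquad g=C\,(F+\tau Q).
\end{equation}
\end{lemma}

\begin{proof}
Since $Q$ is nonincreasing, it is positive below $\bar p$. Hence $C(p)=\int_p^{\bar p}Q$ is positive there and decreases to zero. The function $A$ is nondecreasing with $A(0)=0$, and it becomes positive before $\bar p$ because $\int_0^{\bar p}FQ=I>0$. Both $A$ and $C$ are $1$-Lipschitz. This proves all claims except~\eqref{eq:ratio}. The first formula there follows from $A'=F$ and $C'=-Q$ almost everywhere. The second follows from Lemma~\ref{lem:identities}, since $\Pp(B\ge p)=Q(p)$ outside a countable set.
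\end{proof}

\section{A quadratic certificate}\label{sec:certificate}

No distributions appear in this section. We fix the constants and the weight $\rho$, construct the potential $k$, and verify~\eqref{eq:pointwise}.

\subsection{The scalar root equation and the weight}

\begin{lemma}[Unique root]\label{lem:root}
Equation~\eqref{eq:root} has exactly one solution $r_\star\in(1,3)$, and $r_\star<2$.
\end{lemma}

\begin{proof}
We have $\dd a_r/\dd r=1/r^2$ and
\begin{equation}\label{eq:d-at-a}
d_r(a_r)=\frac1{r^2(r+1)}.
\end{equation}
The integrand in~\eqref{eq:Theta} increases with $r$, so Leibniz's rule gives $\Theta'(r)\ge r+1>2$. Also $\Theta(1+)=0$. Thus $\Theta(r)-r+1$ is increasing and exceeds $r-1$. The right side of~\eqref{eq:root} therefore increases continuously from $0$ and exceeds $1$ at $r=2$, while the left side decreases continuously from $1$.
\end{proof}

From now on, write $r$, $\Theta$, $a$, $d$ for $r_\star$, $\Theta(r_\star)$, $a_{r_\star}$, $d_{r_\star}$. Define the positive constants
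\[
\kappa:=\frac1{r+1},\quad
h:=\kappa(\Theta-r+1),\quad
u_0:=h(r^2-1),\quad
t_0:=(r-1)u_0,\quad
t_1:=\frac\kappa h.
\]
Then $1/3<\kappa<1/2$. Equation~\eqref{eq:root} says that $u_0=e^{-\Theta/2}$, so
\begin{equation}\label{eq:t-ratio}
t_0/t_1=u_0^2=e^{-\Theta}.
\end{equation}
The weight is the continuous function
\begin{equation}\label{eq:rho}
\rho(t):=
\begin{cases}
\kappa/t_0,&0\le t\le t_0,\\
\kappa/t,&t_0\le t\le t_1,\\
\kappa t_1/t^2,&t\ge t_1.
\end{cases}
\end{equation}
By~\eqref{eq:t-ratio}, it satisfies
\begin{equation}\label{eq:rho-facts}
\rho(0)u_0^2=\rho(t_1)=h,\qquad
\int_0^\infty\rho=\kappa+\kappa\Theta+\kappa=1+h=\frac1{\alpha_\star}.
\end{equation}

\subsection{The profile and the potential}

The potential is built from a profile $u$, which also describes the equality case of~\eqref{eq:pointwise}.

\begin{lemma}[Profile]\label{lem:profile}
There is a positive $C^1$ function $u$ on $[0,\infty)$ that equals $u_0+t$ on $[0,t_0]$, equals $1$ on $[t_1,\infty)$, and is smooth on $[t_0,t_1]$, where
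\begin{equation}\label{eq:profile}
tu''=-\rho u,\qquad \rho u^2-(u-tu')u'=h.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in[t_0,t_1]$, define $x(t)\in[0,a]$ and $u(t)$ by
\[
\int_0^{x(t)}\frac{\dd\xi}{d(\xi)}=\log\frac{t_1}t,\qquad
u(t):=\sqrt{\frac{ht}{d(x(t))}}.
\]
By~\eqref{eq:Theta} and~\eqref{eq:t-ratio}, $x$ is well defined, with $x(t_0)=a$, $x(t_1)=0$, and $tx'=-d(x)$. Logarithmic differentiation gives $tu'/u=(1+d'(x))/2=x$. Hence
\[
t^2u''=(tx'+x^2-x)u=-\kappa u,\qquad
\rho u^2-(u-tu')u'=\frac{u^2}t(\kappa-x+x^2)=h.
\]
It remains to match the outer pieces. Since $d(0)=\kappa=ht_1$, we have $u(t_1)=1$ and $u'(t_1)=0$. By~\eqref{eq:d-at-a} and~\eqref{eq:t-ratio}, $u(t_0)=r\sqrt{t_0/t_1}=ru_0=u_0+t_0$, and $u'(t_0)=aru_0/t_0=1$.
\end{proof}

Define the potential
\begin{equation}\label{eq:k}
k(t):=
\begin{cases}
\rho u^2-h-(1+h)t,&0\le t\le t_0,\\
u-2tu'-ht,&t_0\le t\le t_1,\\
1-t\rho,&t\ge t_1.
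\end{cases}
\end{equation}

\begin{lemma}[Potential]\label{lem:potential}
The function $k$ is well defined, bounded, and $C^1$, with $k(0)=0$ and $k(t_1)=1-\kappa$. Its derivative is
\begin{equation}\label{eq:k-prime}
k'=2\rho u-u'-h\quad\text{on }[0,t_1],\qquad
k'=\rho\quad\text{on }[t_1,\infty).
\end{equation}
\end{lemma}

\begin{proof}
At $t_0$, the second equation in~\eqref{eq:profile} reads $\rho u^2-h=u_0$, so the first two formulas in~\eqref{eq:k} both give $u_0-(1+h)t_0$. At $t_1$, the last two both give $1-\kappa$. Differentiating each piece, with $tu''=-\rho u$ on the middle one, yields~\eqref{eq:k-prime}. The two expressions there are continuous and both equal $h$ at $t_1$. Finally, $k(0)=0$ by~\eqref{eq:rho-facts}, and $k(t)\to1$ as $t\to\infty$.
\end{proof}

\subsection{The pointwise inequality}

Denote the slack in~\eqref{eq:pointwise} by
\begin{equation}\label{eq:D}
D_t(f,q):=\rho(t)(f+tq)^2-k'(t)(f+tq)+k(t)q-fq+h(1-f),
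\end{equation}
and put
\[
f_\star:=u-tu',\qquad q_\star:=u',\qquad\text{so that}\quad f_\star+tq_\star=u.
\]

\begin{proposition}[Quadratic inequality]\label{prop:quadratic}
For all $t\ge0$ and $f,q\in[0,1]$, we have $D_t(f,q)\ge0$. The inequality is strict if $t\ge t_1$ and $q>0$. Moreover, $D_t(f_\star(t),q_\star(t))=0$ for $0\le t\le t_1$.
\end{proposition}

\begin{proof}
\emph{The range $t\ge t_1$.} Substituting $k=1-t\rho$ and $k'=\rho$ gives
\[
D_t(f,q)=\rho t^2q^2+(1-f)\bigl[(1-2t\rho)q+h-\rho f\bigr].
\]
The bracket is nonnegative because $t\rho\le\kappa<1/2$ and $\rho\le h$. Hence $D_t(f,q)\ge\rho t^2q^2$.

\smallskip
\emph{An identity for $t\le t_1$.} Put $X:=f-f_\star$ and $Y:=q_\star-q$, so that $f+tq-u=X-tY$. Substituting $k'=2\rho u-q_\star-h$ in~\eqref{eq:D} and completing the square gives
\begin{equation}\label{eq:D-square}
D_t(f,q)=\rho\,(X-tY)^2+XY+\mu-\nu q,
\end{equation}
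where
\[
\mu:=h+f_\star q_\star-\rho u^2,\qquad \nu:=u-2tu'-ht-k.
\]

\emph{The range $t_0\le t\le t_1$.} Here $\mu=0$ by~\eqref{eq:profile} and $\nu=0$ by~\eqref{eq:k}, so $D_t$ vanishes at $X=Y=0$. Since $\rho=\kappa/t>1/(4t)$,
\[
D_t(f,q)\ge\frac{(X-tY)^2}{4t}+XY=\frac{(X+tY)^2}{4t}\ge0.
\]

\emph{The range $0\le t\le t_0$.} Here $u=u_0+t$, $f_\star=u_0$, $q_\star=1$, and $\rho=h/u_0^2$. Set $\theta:=1-2t\rho$, which lies in $(0,1]$ because $t\rho\le\kappa<1/2$. By~\eqref{eq:k},
\[
\nu=\mu=h+u_0-\rho u^2=\theta u_0-\rho t^2.
\]
Thus $\mu-\nu q=\mu Y$, and $D_t$ again vanishes at $X=Y=0$. The function $\mu$ decreases in $t$ and is zero at $t_0$, so $\mu\ge0$. As $Y=1-q\in[0,1]$, we have $\mu Y\ge\mu Y^2$, and~\eqref{eq:D-square} gives
\[
D_t(f,q)\ge\rho X^2+\theta XY+\theta u_0Y^2
\ge\theta\,\bigl(\rho X^2+XY+u_0Y^2\bigr).
\]
The last quadratic form is nonnegative, because $r<2$ implies $4\rho u_0=4/(r^2-1)>1$.
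\end{proof}

\begin{remark}[Origin of the certificate]
The curve $(f_\star,q_\star)$ traces the seller's distribution function and the buyer's survival function in the limiting worst case of~\cite{JGC26,LSD26}. We obtained $\rho$ and $k$ on $[0,t_1]$ by requiring $D_t$ to vanish along this curve and to be stationary in each coordinate that lies strictly between $0$ and $1$. The last piece of $\rho$ mirrors the first under $t\mapsto t_0t_1/t$.
\end{remark}

\section{The universal guarantee}\label{sec:guarantee}

We now integrate Proposition~\ref{prop:quadratic} along an arbitrary instance. The resulting inequality is strict, so it also settles non-attainment.

\begin{theorem}[Guarantee of the put--call price]\label{thm:universal}
For every admissible pair with $I>0$, the function $\alpha_\star\rho(\tau)\tau'$ is a probability density on $[0,\bar p)$, and a price $P$ with this density satisfies
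\[
\FP\ge\E[\SW(P)]>\alpha_\star\OPT.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ratio} and~\eqref{eq:rho-facts}, $\tau'\ge0$ and $\int_0^{\bar p}\rho(\tau)\tau'\dd p=\int_0^\infty\rho=1/\alpha_\star$. This proves the first claim.

The function $C\,k(\tau)$ is locally Lipschitz on $[0,\bar p)$. It vanishes at $0$ because $k(0)=0$, and it tends to zero at $\bar p$ because $k$ is bounded. By~\eqref{eq:ratio}, almost everywhere,
\[
g\,\tau'=(F+\tau Q)^2,\qquad
\bigl(C\,k(\tau)\bigr)'=k'(\tau)(F+\tau Q)-k(\tau)Q.
\]
Comparing with~\eqref{eq:D}, we obtain
\[
g\,\rho(\tau)\tau'+h(1-F)=FQ+D_\tau(F,Q)+\bigl(C\,k(\tau)\bigr)'.
\]
Integrate over $[0,p]$ and let $p\uparrow\bar p$. The contribution of the last term tends to zero. All other terms are nonnegative, so monotone convergence and Lemma~\ref{lem:identities} give
\[
(1+h)\,\E[g(P)]+h\int_0^{\bar p}(1-F)=I+\int_0^{\bar p}D_\tau(F,Q).
\]
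The integral on the left is at most $m$. On some interval $(p_1,\bar p)$ we have $\tau\ge t_1$ and $Q>0$, so the integral on the right is positive by Proposition~\ref{prop:quadratic}. Therefore $(1+h)\E[g(P)]+hm>I$. Adding $m$ to both sides gives $(1+h)\E[\SW(P)]>\OPT$.
\end{proof}

The variable $T=\tau(P)$ has density $\alpha_\star\rho$, and $\tau$ is strictly increasing wherever it is positive. Hence $P$ is the price described in~\eqref{eq:rule}.

\section{Matching extremal distributions}\label{sec:extremal}

It remains to show that $\alpha_\star$ cannot be raised. We use the family of~\cite{JGC26}, parametrized by $t$. In this form, its welfare follows from the equality case of Proposition~\ref{prop:quadratic}.

\subsection{The bounded pair}

The functions $f_\star$ and $q_\star$ are continuous, and they are constant on $[0,t_0]$. On $[t_0,t_1]$, we have $q_\star'=u''<0$ and $f_\star'=-tu''>0$. So as $t$ runs over $[0,t_1]$, $f_\star$ rises from $u_0$ to $1$ and $q_\star$ falls from $1$ to $0$. Let
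\[
p(t):=\int_0^t\frac{\dd s}{u(s)^2},\qquad L:=p(t_1).
\]
We can then define independent random variables $S_\star$ and $B_0$ with values in $[0,L]$ by
\[
\Pp\bigl(S_\star\le p(t)\bigr)=f_\star(t),\qquad
\Pp\bigl(B_0>p(t)\bigr)=q_\star(t)\qquad(0\le t\le t_1).
\]
The buyer $B_0$ has no atoms. Write $m_\star$, $I_0$, and $g_0$ for the quantities $m$, $I$, and $g$ of this pair.

\begin{lemma}[Gains of the bounded pair]\label{lem:bounded}
We have $g_0(p)=\Pp(S_\star>p)$ for every $p\ge0$, and $I_0=h(1+m_\star)$.
\end{lemma}

\begin{proof}
Since $f_\star/u^2=(t/u)'$ and $q_\star/u^2=-(1/u)'$, the transforms of the pair are
\[
A(p(t))=\frac t{u(t)},\qquad C(p(t))=\frac1{u(t)}-1.
\]
Lemma~\ref{lem:identities} now gives $g_0(p(t))=(f_\star+tq_\star)/u-f_\star=1-f_\star$. This is the first claim for $p\le L$, and for $p>L$ both of its sides are zero.

For the second claim, $D_t(f_\star,q_\star)=0$ says that $f_\star q_\star-h(1-f_\star)=\rho u^2-k'u+ku'$. By Lemmas~\ref{lem:identities} and~\ref{lem:potential} and by~\eqref{eq:rho-facts},
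\begin{align*}
I_0-hm_\star
&=\int_0^{t_1}\frac{f_\star q_\star-h(1-f_\star)}{u^2}\dd t
=\int_0^{t_1}\bigl(\rho-(k/u)'\bigr)\dd t\\
&=(1+h-\kappa)-(1-\kappa)=h.\qedhere
\end{align*}
\end{proof}

\subsection{The remote atom and proof of the main theorem}

For $0<\varepsilon<1$, let $B_\varepsilon$ be independent of $S_\star$, equal to $1/\varepsilon$ with probability $\varepsilon$, and distributed as $B_0$ otherwise.

\begin{proposition}[Limiting ratio]\label{prop:tight}
The pairs $(S_\star,B_\varepsilon)$ satisfy $\limsup_{\varepsilon\downarrow0}\FP/\OPT\le\alpha_\star$.
\end{proposition}

\begin{proof}
At any price $p$, the atom at $1/\varepsilon$ contributes at most $\Pp(S_\star\le p)$ to the expected gain. The rest of the buyer's distribution contributes at most $g_0(p)=\Pp(S_\star>p)$. Hence $\FP\le m_\star+1$. On the other hand, Lemma~\ref{lem:bounded} gives
\[
\OPT=m_\star+(1-\varepsilon)I_0+\E[(1-\varepsilon S_\star)_+]
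\longrightarrow m_\star+I_0+1=(1+h)(m_\star+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:root} provides the unique root. If $I=0$, then $\FP=\OPT$, while $\alpha_\star=(1+h)^{-1}<1$. If $I>0$, then $\FP>\alpha_\star\OPT$ by Theorem~\ref{thm:universal}. Together with Lemma~\ref{lem:attain}, this proves (a) and (c). Part~(b) follows from (a) and Proposition~\ref{prop:tight}. Finally, (a) and (b) give $\afp=\alpha_\star$.
\end{proof}

\section{Conclusion}

When prices are indexed by the ratio of the seller's put transform to the buyer's call transform, a single distribution over that ratio secures the optimal worst-case guarantee on every instance. Verifying this takes one quadratic inequality, checked on three ranges of the ratio. Its integral is the guarantee, its strictness on the last range rules out attainment, and its equality case on the first two ranges describes the hard instances.

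\end{document}
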